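\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\hL}{\hat{\mathcal{L}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EP}{\mathcal{E}P}
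\newcommand{\sF}{\mathscr{F}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\var}{var}

\title{Random Weighted Covering Systems Without Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quenched thermodynamic formalism of Atnip, Froyland, Gonz\'alez-Tokman and Vaienti for random piecewise monotone interval maps with countably many branches, a covering condition and a contracting potential. The proof rests on a dichotomy. Either the transfer operators contract the variation of a function of mean zero, or covering cancels a fixed fraction of its mass. Counting the cancellations gives one exponential estimate, from which the conformal measure, the invariant density, decay of correlations and the unique equilibrium state follow. We use no cones, no fixed point theorem and no coating of bad fibers. The original integrability assumptions along covering times are replaced by one of their consequences, the log-integrability of the variation of the weight.
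\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an expanding map and a regular potential, the leading eigendata of the transfer operator give a conformal measure and an invariant density, whose product is the unique equilibrium state \cite{Bowen,Ruelle}. For piecewise monotone interval maps, which may be discontinuous and non-Markov, this theory was built on functions of bounded variation by Hofbauer and Keller \cite{HK}, Rychlik \cite{Rychlik}, and Liverani, Saussol and Vaienti \cite{LSV}. Random expanding maps and subshifts were treated in \cite{Kifer,BG,MSU}, and random Lasota--Yorke maps weighted by the inverse derivative by Buzzi \cite{Buzzi}.

Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV} joined these two lines of work in their theory of random weighted covering systems. Their proof takes a conformal functional from the Schauder--Tychonoff theorem, turns it into a measure, and derives two Lasota--Yorke inequalities relative to that measure. It then contracts Birkhoff cones on good fibers, encloses the bad fibers in Buzzi's coating intervals, and recovers measurability afterwards. The extensions to open systems \cite{AFGVopen,Nan} keep the cones and the treatment of bad fibers. The shorter argument of \cite{AFGVnt} uses a random family of cones, but it needs finitely many branches, a full branch in every fiber, and a stronger contraction hypothesis.

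In the present paper we prove the main theorems of \cite{AFGV} directly, without using any of its results. The starting point is a dichotomy (Lemma~\ref{lem:dich}). Cut the interval into short pieces. If a function $f$ is not bounded away from zero on any piece, relative to its variation, then the Lasota--Yorke estimate has no weak term and the variation contracts. Otherwise, covering spreads the positive or the negative part of $f$ over a whole fiber. When $f$ has mean zero, this cancels a fixed fraction of its mass, and in this case the mass also controls the variation.

Along an orbit, either cancellations are rare and the variation decays, or they are frequent and the mass decays (Proposition~\ref{prop:main}). Bad fibers increase the variation by a log-integrable factor and never increase the mass, so Birkhoff's theorem is enough to handle them. The mean may be taken with respect to the pull-back of any measure on the last fiber, for instance a Dirac mass. Hence no conformal measure is needed in advance. It arises from a uniform limit of distribution functions and is measurable by construction.

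Several ingredients are borrowed. Setting the weight to zero at the endpoints of the branches, and the resulting variation estimates, are due to Rychlik \cite{Rychlik}. Obtaining the conformal measure from the ratios $\cL^nf/\cL^n\ind$ goes back to \cite{LSV}, and good and bad fibers to \cite{Buzzi}. Cancelling common mass is Doeblin's coupling idea, which was applied to time-dependent and random maps in \cite{OSY,SS,CL}. The closest of these in spirit is the work of Cui and Lepp\"anen \cite{CL} on i.i.d.\ convex maps, which also alternates between coupling and contraction. Splitting cases by the number of couplings is familiar from Markov chains \cite{Rosenthal}, and cutting an orbit greedily into good blocks and single bad steps from \cite{KW}. The variational principle follows Ledrappier's argument \cite{Led}, as adapted in \cite{LSV,AFGV}. Our contribution is the dichotomy and the way these ideas are combined in Proposition~\ref{prop:main}.

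The following statement is made precise in Section~\ref{sec:results}.

\begin{theorem*}
Let a random interval map and potential satisfy the conditions of Section~\ref{sec:cond}, as every random weighted covering system does.
\begin{enumerate}
\item There is exactly one random conformal probability measure $\nu$.
\item Modulo $\nu$, there is exactly one normalized invariant density $q$. It is strictly positive and of bounded variation.
\item The measure $\mu=q\nu$ is invariant and ergodic, its quenched correlations decay exponentially in both time directions, and it is the only relative equilibrium state.
\end{enumerate}
\end{theorem*}

Section~\ref{sec:setup} contains the hypotheses and the main results. The dichotomy is proved in Section~\ref{sec:LY} and iterated in Section~\ref{sec:fibers}. We construct $\nu$ in Section~\ref{sec:conf} and $q$ in Section~\ref{sec:inv}, where we also obtain decay of correlations. Section~\ref{sec:eq} treats equilibrium states, and Section~\ref{sec:ex} gives an example in which covering times need not be estimated.

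\section{Setup}\label{sec:setup}

Throughout, $\sg$ is an invertible ergodic measure-preserving transformation of a complete probability space $(\Om,\sF,m)$, and $I$ is a compact interval with Borel $\sg$-algebra $\sB$. Each $\om\in\Om$ carries a map $T_\om:I\to I$ and a countable partition $\cZ_\om$ of $I$ into intervals, possibly degenerate, on each of which $T_\om$ is continuous and strictly monotone. We write $T_\om^n=T_{\sg^{n-1}\om}\circ\dots\circ T_\om$ and $T(\om,x)=(\sg\om,T_\om x)$. Let $D_\om$ be the set of endpoints of elements of $\cZ_\om$, and let
\[
X_\om=\{x\in I: T_\om^kx\notin D_{\sg^k\om}\text{ for all }k\ge0\}.
\]
Then $I\setminus X_\om$ is countable and $X_\om=T_\om^{-1}X_{\sg\om}\setminus D_\om$. A subscript $X$, as in $\inf_X$, refers to the set $X_\om$ of the fiber on which the function lives.

We write $\var_Pf$ for the pointwise variation of $f$ on an interval $P$, and $\var f=\var_If$. The Banach space $\BV$ consists of functions on $I$, not equivalence classes, with the norm $\norm f_\BV=\var f+\norm f_\infty$.

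Let $\phi:\Om\times I\to[-\infty,\infty)$ be a potential, with Birkhoff sums $\phi_\om^{(n)}=\sum_{j<n}\phi_{\sg^j\om}\circ T_\om^j$. Define
\[
g_\om=e^{\phi_\om}\ind_{I\setminus D_\om},\qquad
g_\om^{(n)}=\prod_{j<n}g_{\sg^j\om}\circ T_\om^j,\qquad
\cL_\om^nf(x)=\sum_{T_\om^ny=x}g_\om^{(n)}(y)f(y),
\]
and $\cL_\om=\cL_\om^1$. For $x\in X_{\sg^n\om}$ only points of $X_\om$ contribute to the last sum. Thus $\cL_\om^nf$ agrees on $X_{\sg^n\om}$ with the transfer operator of \cite{AFGV}, and $\cL_\om^n$ carries inequalities on $X_\om$ to inequalities on $X_{\sg^n\om}$. Finally, put
\[
S_\om=\sum_{Z\in\cZ_\om}\sup_Ze^{\phi_\om},\qquad
\ell_\om^{(n)}=\inf\nolimits_X\cL_\om^n\ind,\qquad \ell_\om=\ell^{(1)}_\om,
\]
and note that $\ell_\om^{(n)}\ge\prod_{j<n}\ell_{\sg^j\om}$.

\subsection{Preliminaries on Random Objects}
The system is understood to be measurable in the following sense: $T$ and $\phi$ are $\sF\otimes\sB$-measurable, and $\cZ_\om$ consists of the nonempty $\om$-sections of a fixed sequence of sets in $\sF\otimes\sB$. In \cite{AFGV} this is stated for $T$ and used tacitly for the potential and the partition, for instance when the information function and the potential are integrated over $\Om\times I$. We regard it as part of the definition there.

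Since $m$ is complete, the projection to $\Om$ of a product-measurable subset of $\Om\times I^k$ is measurable \cite[Theorem III.23]{CV}. Hence fiberwise suprema, infima and variations of measurable functions are measurable, and so are the endpoints of the branches, the weight $g$, and the set $\{(\om,x):x\in X_\om\}$. The inverse branches are jointly measurable too, because $x$ lies in the image of an open subinterval of a branch exactly when it lies between the images of two rational points of that subinterval. So $\cL_\om f_\om(x)$ is jointly measurable whenever $f$ is. This accounts for the measurability of the quantities defined below. We discard $\sg$-invariant null sets freely; they never depend on a test function.

A \emph{random probability measure} is a family $\eta=(\eta_\om)$ of Borel probability measures on $I$ such that $\om\mapsto\eta_\om(A)$ is measurable for each $A\in\sB$. We identify it with the measure $d\eta_\om\,dm$ on $\Om\times I$. It is \emph{invariant} if $(T_\om)_*\eta_\om=\eta_{\sg\om}$ a.e.

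A measurable function $F:\Om\to(0,\infty)$ is \emph{tempered} if $\frac1n\log F(\sg^n\om)\to0$ a.e.\ as $n\to\pm\infty$. Functions with integrable logarithm are tempered, and so are shifts, reciprocals, products and finite maxima of tempered functions. The next lemma is standard; compare \cite{Mane}.

\begin{lemma}\label{lem:temp}
If $F,W:\Om\to(0,\infty)$ are measurable, $\log W\in L^1(m)$ and $F\circ\sg\le WF$, then $F$ is tempered.
\end{lemma}
\begin{proof}
The function $u=\log F\circ\sg-\log F$ has integrable positive part. By Birkhoff's theorem, $\frac1n(\log F\circ\sg^n-\log F)\to\int u\,dm\in[-\infty,\infty)$ a.e.\ as $n\to\pm\infty$. The same sequence tends to $0$ in measure, so the limit is $0$.
\end{proof}

\subsection{Conditions on the Dynamics}\label{sec:cond}
We make three assumptions.
\begin{enumerate}[leftmargin=3.2em]
\item[(I)] The functions $\log S_\om$, $\log\ell_\om$ and $\log^+\var e^{\phi_\om}$ are $m$-integrable.
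\item[(RC)] For a.e.\ $\om$ and every nondegenerate interval $J\subset I$, there is $n\ge1$ such that $\inf_X\cL_\om^n\ind_J>0$.
\item[(CP)] There is $\gm>0$ such that, for a.e.\ $\om$,
\[
\limsup_{n\to\infty}\frac1n\log\Big(\norm{e^{\phi_\om^{(n)}}}_\infty\big/\ell_\om^{(n)}\Big)<-2\gm .
\]
\end{enumerate}
As $\ell_\om>0$, the inequality in (RC) persists for all larger $n$.

\begin{lemma}\label{lem:compare}
A random weighted covering system in the sense of \cite[Definition 2.18]{AFGV} satisfies {\rm(I)}, {\rm(RC)} and {\rm(CP)}.
\end{lemma}
\begin{proof}
That definition contains (RC), and its conditions (M3) and (M4) are the integrability of $\log S_\om$ and $\log\ell_\om$. Its condition (CP1) is a strict inequality between the a.e.\ constant growth rates of $\norm{e^{\phi_\om^{(n)}}}_\infty$ and $\ell_\om^{(n)}$, which gives (CP).

It remains to bound $\var e^{\phi_\om}$. For $n=1$, conditions (P1), (M5) and (M6) of \cite{AFGV} provide the following. There are a constant $\hat\alpha$ and finite interval partitions $\cP_\om$ of $I$ with $\var_Pe^{\phi_\om}\le\hat\alpha\norm{e^{\phi_\om}}_\infty$ for $P\in\cP_\om$. Each $P$ contains an interval $J_P$ with a covering time $M_P$, so that $\inf_X\cL_\om^{M_P}\ind_{J_P}>0$, and
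\[
c_\om=\frac{\min_P\inf_{J_P}e^{\phi_\om^{(M_P)}}}{\max_P\sup_X\cL_\om^{M_P}\ind}
\]
has integrable logarithm.

Every point of $X_{\sg^{M_P}\om}$ has a preimage in $J_P\cap X_\om$. Hence $\cL_\om^n\ind_P\ge c_\om\cL_\om^n\ind$ on $X_{\sg^n\om}$ for $n=M_P$, and so for all $n\ge M_P$. Taking $n$ large and summing over $P$ gives $\#\cP_\om\le1/c_\om$. Therefore
\[
\var e^{\phi_\om}\le(\hat\alpha+1)\,\#\cP_\om\,\norm{e^{\phi_\om}}_\infty\le(\hat\alpha+1)S_\om/c_\om. \qedhere
\]
\end{proof}

The remaining hypotheses of \cite{AFGV}, among them the generating property of the partitions, will not be needed.

\subsection{Main Results}\label{sec:results}
We assume (I), (RC) and (CP) from now on. The four theorems below contain Theorems 2.19--2.21 and 2.23 of \cite{AFGV}.

\begin{theorem}\label{thm:A}
\
\begin{enumerate}
\item There is a unique random probability measure $\nu$ such that, for a.e.\ $\om$, $\nu_\om(X_\om)=1$ and
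\begin{equation}\label{eq:conf}
\nu_{\sg\om}(\cL_\om f)=\lm_\om\nu_\om(f)\quad\text{for all }f\in\BV,\qquad\text{where }\lm_\om=\nu_{\sg\om}(\cL_\om\ind).
\end{equation}
The measures $\nu_\om$ have no atoms, and $\log\lm_\om\in L^1(m)$.
\item There is a measurable function $q\ge0$ with $q_\om\in\BV$, $\nu_\om(q_\om)=1$, $\inf_Xq_\om>0$ and $\cL_\om q_\om=\lm_\om q_{\sg\om}$ for a.e.\ $\om$. The functions $\inf_Xq_\om$, $\norm{q_\om}_\infty$ and $\norm{q_\om}_\BV$ are tempered. Every $u\in L^1(\nu)$ that satisfies $\cL_\om u_\om=\lm_\om u_{\sg\om}$ modulo $\nu$ equals $\nu(u)q$ modulo $\nu$.
\item The random probability measure $\mu=q\nu$ is invariant and ergodic, and $\mu_\om(X_\om)=1$.
\end{enumerate}
\end{theorem}

The requirement $\nu_\om(X_\om)=1$ is implicit in \cite{AFGV}, where $\cL_\om f$ is defined only on $X_{\sg\om}$. Likewise, the equation for $q$ is imposed there only on the sets $X_\om$; in that sense $\max\{q_\om,\inf_Xq_\om\}$ is a solution that is positive on all of $I$. The uniqueness statement also covers $\BV$ densities that are measurable in $\om$ only for each fixed $x$, since their one-sided limits in $x$ are jointly measurable and differ from them at countably many points of each fiber.

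Put $\lm_\om^{(n)}=\prod_{j<n}\lm_{\sg^j\om}$ and $\tL_\om^n=\cL_\om^n/\lm_\om^{(n)}$.

\begin{theorem}\label{thm:B}
There are $\kappa\in(0,1)$ and a measurable function $B:\Om\to(0,\infty)$ such that, for a.e.\ $\om$, all $n\ge1$ and all $f\in\BV$,
\[
\norm{\tL_\om^nf-\nu_\om(f)q_{\sg^n\om}}_\BV\le\min\{B(\om),B(\sg^n\om)\}\,\kappa^n\norm f_\BV .
\]
\end{theorem}

\begin{theorem}\label{thm:C}
With the same $\kappa$ and $B$, for a.e.\ $\om$, all $n\ge1$, all $h\in\BV$ and all $f\in L^1(\mu_{\sg^n\om})$,
\[
\big|\mu_\om\big((f\circ T_\om^n)\,h\big)-\mu_{\sg^n\om}(f)\mu_\om(h)\big|
\le\min\{B(\om),B(\sg^n\om)\}\,\kappa^n\,\mu_{\sg^n\om}(|f|)\var h .
\]
\end{theorem}

In both theorems the first entry of the minimum gives the forward estimate. The second gives the backward estimate, on replacing $\om$ by $\sg^{-n}\om$.

For an invariant random probability measure $\eta$, define the conditional information $\cI_\om$ by
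\[
\cI_\om=-\log p_\om,\qquad p_\om=\sum_{Z\in\cZ_\om}\ind_Z\,\mathbb E_{\eta_\om}(\ind_Z\mid T_\om^{-1}\sB).
\]
The free energy of $\eta$ and the expected pressure are
\[
\cF(\eta)=\int_\Om\Big(\int_I(\cI_\om+\phi_\om)\,d\eta_\om\Big)dm,\qquad \EP(\phi)=\int_\Om\log\lm_\om\,dm .
\]

\begin{theorem}\label{thm:D}
For every invariant random probability measure $\eta$ on $I$, the quantity $\cF(\eta)\in[-\infty,\infty)$ is well defined and $\cF(\eta)\le\EP(\phi)$. Equality holds if and only if $\eta=\mu$.
\end{theorem}

\section{Lasota--Yorke Inequalities}\label{sec:LY}

We first record the usual variation estimates. Let $V_\om=\var g_\om$.

\begin{lemma}\label{lem:basic}
We have $V_\om\le\var e^{\phi_\om}+2S_\om$. For $f\in\BV$ and $n\ge1$,
\[
\var\cL_\om f\le V_\om\norm f_\BV,\qquad \norm{\cL_\om f}_\infty\le V_\om\norm f_\infty,\qquad
\var\cL_\om^nf\le\var(g_\om^{(n)}f)<\infty .
\]
\end{lemma}
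\begin{proof}
Let $U$ run over the open intervals obtained by removing the endpoints from the elements of $\cZ_\om$. If $u$ vanishes on $D_\om$, then $u=\sum_Uu\ind_U$ and $\var(u\ind_U)=\var_{\overline U}u$, so
\[
\var u=\sum_U\var(u\ind_U).
\]
Taking $u=g_\om$ gives $\sum_U\sup_Ug_\om\le V_\om\le\var e^{\phi_\om}+2S_\om$, and hence the bound on $\norm{\cL_\om f}_\infty$.

The contribution of $U$ to $\cL_\om f$ is the function $g_\om f|_U$, after a monotone change of variable, extended by zero. Its variation is at most $\var(g_\om f\ind_U)$. Summing over $U$ gives $\var\cL_\om f\le\var(g_\om f)$ for every bounded $f$, and $\var(g_\om f)\le V_\om\norm f_\BV$.

Since $T_\om$ is monotone on $U$, the product rule gives
\[
\var(g_\om\ind_U\cdot h\circ T_\om)\le\var(g_\om\ind_U)\norm h_\BV .
\]
Hence $\var(g_\om\cdot h\circ T_\om)\le V_\om\norm h_\BV$, and $g_\om^{(n)}\in\BV$ by induction. Finally, $h\,\cL_\om f=\cL_\om(f\cdot h\circ T_\om)$, so a second induction gives
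\[
\var\cL_\om^{n+1}f\le\var(g_{\sg\om}^{(n)}\cL_\om f)\le\var(g_\om^{(n+1)}f).\qedhere
\]
\end{proof}

Put
\[
K_\om=2V_\om/\ell_\om,\qquad K_\om^{(n)}=\prod_{j<n}K_{\sg^j\om}.
\]
By Lemma~\ref{lem:basic} and (I), we have $K\ge1$ and $\log K\in L^1(m)$.

We come to the dichotomy. It involves no measure on $I$, and we will need no integrability of the constants in it.

\begin{lemma}\label{lem:dich}
There are measurable functions $N,M:\Om\to\NN$ and $\delta:\Om\to(0,1)$ such that, for a.e.\ $\om$ and every $f\in\BV$, at least one of the following holds, with $N,M,\delta$ evaluated at $\om$:
\begin{enumerate}[(a)]
\item $\var\cL_\om^Nf\le e^{-2\gm N}\ell_\om^{(N)}\var f$;
\item for one choice of sign, $\cL_\om^Mf^{\pm}\ge\delta\,(\var f)\,\cL_\om^M\ind$ on $X_{\sg^M\om}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (CP) there is a least $N\ge1$ for which $a=\norm{g_\om^{(N)}}_\infty$ satisfies $5a\le e^{-2\gm N}\ell_\om^{(N)}$. The function $g_\om^{(N)}$ lies in $\BV$, and its one-sided jumps are at most $a$. So each point of $I$ has a neighborhood on which its variation is at most $3a$. By compactness there is a least $r$ such that, when $I$ is cut into $r$ closed intervals $P$ of equal length, $\var_Pg_\om^{(N)}\le3a$ for all $P$. By (RC) there is a least $M\ge1$ for which
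\[
\delta=\frac1{3r}\min_P\inf\nolimits_X\frac{\cL_\om^M\ind_P}{\cL_\om^M\ind}
\]
is positive. These choices are measurable in $\om$.

If $f$ or $-f$ is at least $\var f/(3r)$ throughout some $P$, then (b) holds. Otherwise $\sup_P|f|\le\var_Pf+\var f/(3r)$ for every $P$, and Lemma~\ref{lem:basic} gives
\[
\var\cL_\om^Nf\le\sum_P\var_P(g_\om^{(N)}f)\le\sum_P\Big(a\var_Pf+3a\sup_P|f|\Big)\le5a\var f .
\]
This implies (a).
\end{proof}

\section{Good and Bad Fibers}\label{sec:fibers}

The rest of the paper is deduced from the following estimate.

\begin{proposition}\label{prop:main}
There are $\theta\in(0,1)$ and a tempered function $C$ such that the following holds for a.e.\ $\om$ and all $n\ge0$. If $\rho$ is a probability measure on $X_{\sg^n\om}$ and $f\in\BV$ satisfies $\rho(\cL_\om^nf)=0$, then
\[
\norm{\cL_\om^nf}_\infty\le\var\cL_\om^nf\le C(\sg^n\om)\,\theta^n\rho(\cL_\om^n\ind)\var f .
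\]
\end{proposition}

\begin{proof}
\emph{Step 1: the good set.} For an integer $b\ge2$, let $G$ be the set of $\om$ at which $N$, $M$, $1/\delta$ and $e^{2\gm M}K_\om^{(M)}$ are all at most $b$. Let
\[
\psi=-2\gm\ \text{ on }G,\qquad\psi=\log K\ \text{ off }G .
\]
Then $-2\gm\le\psi\le\log K$. As $b\to\infty$ the set $G$ increases to a set of full measure, so we may fix $b$ with $\int\psi\,dm<-\gm$. By Birkhoff's theorem,
\[
R(\om)=\sup_{j\ge0}\exp\Big(\gm j+\sum_{i=1}^j\psi(\sg^{-i}\om)\Big)
\]
is finite a.e. Moreover $R\circ\sg=\max\{1,e^{\gm+\psi}R\}\le e^\gm KR$, so $R$ is tempered by Lemma~\ref{lem:temp}.

\emph{Step 2: variation and mass.} Fix $\om,n,\rho,f$ as in the statement. For $0\le k\le n$ put $f_k=\cL_\om^kf$, and let $\rho_k$ be the measure $h\mapsto\rho(\cL_{\sg^k\om}^{n-k}h)$. It is finite, nonzero and carried by $X_{\sg^k\om}$, and
\begin{equation}\label{eq:rho}
\rho_k(h)=\rho_{k+j}(\cL_{\sg^k\om}^jh),\qquad \rho_k(\ind)\ge\ell_{\sg^k\om}^{(j)}\,\rho_{k+j}(\ind)\qquad(k+j\le n).
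\end{equation}
Since $\rho_k(f_k)=0$, we have $\norm{f_k}_\infty\le\var f_k$. Define
\[
v_k=\rho_k(\ind)\var f_k,\qquad w_k=\rho_k(f_k^+)=\rho_k(f_k^-).
\]
We must prove that $v_n\le C(\sg^n\om)\theta^nv_0$. From $f_{k+1}^+\le\cL_{\sg^k\om}f_k^+$, Lemma~\ref{lem:basic} and \eqref{eq:rho} we get
\begin{equation}\label{eq:triv}
w_{k+1}\le w_k\le v_k,\qquad v_{k+1}\le K_{\sg^k\om}v_k .
\end{equation}

\emph{Step 3: cutting the orbit.} Start at $k=0$. As long as $k\le n-b$, move from $k$ to a time $k'\le k+b$ by one of three rules. In them $N$ and $M$ are evaluated at $\sg^k\om$, and $\Psi(k,k')=\sum_{k\le j<k'}\psi(\sg^j\om)$.

If $\sg^k\om\notin G$, take $k'=k+1$. Then $v_{k'}\le e^{\Psi(k,k')}v_k$ by \eqref{eq:triv}.

If $\sg^k\om\in G$ and $f_k$ satisfies (a) of Lemma~\ref{lem:dich}, take $k'=k+N$. By \eqref{eq:rho}, $v_{k'}\le e^{-2\gm N}v_k\le e^{\Psi(k,k')}v_k$.

In the remaining case, $\sg^k\om\in G$ and $f_k$ satisfies (b). Take $k'=k+M$, and call this move a \emph{cancellation}. By \eqref{eq:triv} and the definition of $G$,
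\[
v_{k'}\le be^{-2\gm M}v_k\le b\,e^{\Psi(k,k')}v_k .
\]
By symmetry, suppose that the sign in (b) is $+$. On $X_{\sg^{k'}\om}$ we then have
\[
\cL_{\sg^k\om}^Mf_k^+\ \ge\ b^{-1}(\var f_k)\,\cL_{\sg^k\om}^M\ind\ \ge\ b^{-1}\cL_{\sg^k\om}^Mf_k^-,
\]
and consequently $f_{k'}^-\le(1-b^{-1})\cL_{\sg^k\om}^Mf_k^-$. Integrating the first inequality of the display, and this last one, against $\rho_{k'}$ gives
\begin{equation}\label{eq:cancel}
v_k\le b\,w_k,\qquad w_{k'}\le(1-b^{-1})w_k .
\end{equation}

\emph{Step 4: counting.} The procedure stops at a time $t$ with $n-b<t\le n$. Let $s$ be the number of cancellations and let $R_t=R(\sg^t\om)$. By the definition of $R$, we have $e^{\Psi(k,t)}\le R_te^{-\gm(t-k)}$ for $k\le t$. Multiplying the estimates for all the moves gives
\begin{equation}\label{eq:few}
v_t\le R_t\,b^se^{-\gm t}v_0 .
\end{equation}
If $s\ge1$, let the last cancellation start at time $k$. Multiplying only the estimates from $k$ on, and then using \eqref{eq:cancel} and the monotonicity of $w$, gives
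\begin{equation}\label{eq:many}
v_t\le R_t\,b\,v_k\le R_t\,b^2w_k\le R_t\,b^2(1-b^{-1})^{s-1}v_0\le2b^2R_t\,e^{-s/b}v_0 .
\end{equation}
Put $c=\gm/(2\log b)$ and $\theta=e^{-c/b}$, so that $e^{-\gm/2}\le\theta<1$. Use \eqref{eq:few} if $s\le ct$, and \eqref{eq:many} if $s>ct$. In both cases $v_t\le2b^2R_t\theta^tv_0$. Applying \eqref{eq:triv} to the last $n-t$ steps, we obtain the proposition with the tempered function
\[
C(\om)=2b^2\theta^{-b}\max_{0\le j<b}K_{\sg^{-j}\om}^{(j)}R(\sg^{-j}\om).\qedhere
\]
\end{proof}

\section{The Conformal Measure}\label{sec:conf}

The conformal measure is the limit of the ratios
\[
\Phi_\om^nf=\cL_\om^nf/\cL_\om^n\ind,
\]
which we regard as functions on $X_{\sg^n\om}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $f\in\BV$ and $x,y\in X_{\sg^n\om}$, labeled so that $\cL_\om^n\ind(x)\le\cL_\om^n\ind(y)$. Apply Proposition~\ref{prop:main} to the Dirac mass at $x$ and the function $f-\Phi_\om^nf(x)$, evaluate at $y$, and divide by $\cL_\om^n\ind(y)$. This gives
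\[
|\Phi_\om^nf(y)-\Phi_\om^nf(x)|\le C(\sg^n\om)\theta^n\var f .
\]
By positivity of the operators, the intervals $[\inf_X\Phi_\om^nf,\sup_X\Phi_\om^nf]$ are nested. Since $C$ is tempered, they shrink to a single number $\nu_\om(f)$, and
\begin{equation}\label{eq:ratio}
\sup\nolimits_X|\Phi_\om^nf-\nu_\om(f)|\le C(\sg^n\om)\theta^n\var f\longrightarrow0 .
\end{equation}
In particular, $\nu_\om(f)$ is measurable in $\om$.

Choose points $x_n\in X_{\sg^n\om}$. Each functional $f\mapsto\Phi_\om^nf(x_n)$ is a probability measure on $I$. By \eqref{eq:ratio} the distribution functions of these measures converge uniformly, so their limit is the distribution function of a probability measure, and their left limits converge as well. That measure agrees with $\nu_\om$ on indicators of intervals. It therefore agrees with $\nu_\om$ on uniform limits of step functions, and so on $\BV$. We denote it by $\nu_\om$ too. It has no atoms, because
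\[
\Phi_\om^n\ind_{\{y\}}\le\norm{g_\om^{(n)}}_\infty/\ell_\om^{(n)}\longrightarrow0
\]
by (CP). Hence $\nu_\om(X_\om)=1$.

Letting $n\to\infty$ in the identity
\[
\Phi_{\sg\om}^n(\cL_\om f)=\Phi_{\sg\om}^n(\cL_\om\ind)\cdot\Phi_\om^{n+1}f
\]
gives \eqref{eq:conf}. Both sides of \eqref{eq:conf} are measures in $f$, so it extends to $f\in L^1(\nu_\om)$. Also $\ell_\om\le\lm_\om\le S_\om$, so $\log\lm_\om$ is integrable.

If $\nu'$ is another solution, then iterating \eqref{eq:conf} gives
\[
\nu'_\om(f)=\nu'_{\sg^n\om}(\cL_\om^nf)\big/\nu'_{\sg^n\om}(\cL_\om^n\ind).
\]
This is an average of $\Phi_\om^nf$ over $X_{\sg^n\om}$, so $\nu'_\om(f)=\nu_\om(f)$ by \eqref{eq:ratio}.
\end{proof}

\section{Invariant Measures and Decay of Correlations}\label{sec:inv}

We now have $\nu_{\sg^n\om}(\tL_\om^nf)=\nu_\om(f)$, and Lemma~\ref{lem:basic} gives $\norm{\tL_\om f}_\BV\le K_\om\norm f_\BV$. Proposition~\ref{prop:main} with $\rho=\nu_{\sg^n\om}$ becomes
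\begin{equation}\label{eq:gap}
\norm{\tL_\om^nf}_\BV\le2C(\sg^n\om)\,\theta^n\var f\qquad\text{whenever }\nu_\om(f)=0 .
\end{equation}

\begin{proposition}\label{prop:q}
For a.e.\ $\om$, the functions $q_{\om,n}=\tL_{\sg^{-n}\om}^n\ind$ converge in $\BV$ to a function $q_\om\ge0$ with $\nu_\om(q_\om)=1$, $\tL_\om q_\om=q_{\sg\om}$ and $\inf_Xq_\om>0$. The functions $\inf_Xq_\om$, $\norm{q_\om}_\infty$ and $\norm{q_\om}_\BV$ are tempered.
\end{proposition}
\begin{proof}
The function $\tL_{\sg^{-n-1}\om}\ind-\ind$ has mean zero, so \eqref{eq:gap} gives
\begin{equation}\label{eq:series}
\norm{q_{\om,n+1}-q_{\om,n}}_\BV\le2C(\om)\,\theta^nK_{\sg^{-n-1}\om}.
\end{equation}
This is summable because $K$ is tempered. The limit $q$ is measurable and nonnegative, it has $\nu_\om(q_\om)=1$, and $\tL_\om q_{\om,n}=q_{\sg\om,n+1}$ gives $\tL_\om q_\om=q_{\sg\om}$. In particular,
\begin{equation}\label{eq:onestep}
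\norm{q_{\sg\om}}_\BV\le K_\om\norm{q_\om}_\BV,\qquad \inf\nolimits_Xq_{\sg\om}\ge\frac{\ell_\om}{\lm_\om}\inf\nolimits_Xq_\om .
\end{equation}

Since $\nu_\om$ has no atoms, $q_\om>1/2$ at uncountably many points, and hence at a point of continuity of $q_\om$. So $q_\om\ge\frac12\ind_J$ for some nondegenerate interval $J$. By (RC), $\inf_Xq_{\sg^n\om}>0$ for all large $n$. By Poincar\'e recurrence, the set where $\inf_Xq_\om=0$ is null.

Now \eqref{eq:onestep} and Lemma~\ref{lem:temp} show that $\norm{q_\om}_\BV$ and $1/\inf_Xq_\om$ are tempered. So is $\norm{q_\om}_\infty$, which lies between $1$ and $\norm{q_\om}_\BV$.
\end{proof}

Let $\mu_\om=q_\om\nu_\om$, and define $\hL_\om^nh=\tL_\om^n(hq_\om)/q_{\sg^n\om}$ on $X_{\sg^n\om}$. Then $\hL_\om^n\ind=\ind$, and conformality gives
\begin{equation}\label{eq:dual}
\mu_\om\big((f\circ T_\om^n)\,h\big)=\mu_{\sg^n\om}(f\,\hL_\om^nh)
\end{equation}
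for bounded Borel $h$ and $f\in L^1(\mu_{\sg^n\om})$. Taking $h=\ind$ shows that $\mu$ is invariant.

\begin{proof}[Proof of Theorems~\ref{thm:B} and \ref{thm:C}]
The function
\[
A(\om)=\max\{2C(\om)/\inf\nolimits_Xq_\om,\ \norm{q_\om}_\BV\}
\]
is tempered, and $A\ge2C$ because $\inf_Xq_\om\le1$. Fix $\kappa\in(\theta,1)$ and put
\[
B(\om)=A(\om)\sup_{j\in\mathbb Z}A(\sg^j\om)(\theta/\kappa)^{|j|}<\infty .
\]
Then $A(\om)A(\sg^n\om)\theta^n\le\min\{B(\om),B(\sg^n\om)\}\kappa^n$.

Theorem~\ref{thm:B} follows by applying \eqref{eq:gap} to $f-\nu_\om(f)q_\om$, whose variation is at most $\norm{q_\om}_\BV\norm f_\BV$. Applying \eqref{eq:gap} instead to $(h-\mu_\om(h))q_\om$, whose variation is at most $\norm{q_\om}_\BV\var h$, and dividing by $q_{\sg^n\om}$, we get
\begin{equation}\label{eq:mix}
\sup\nolimits_X|\hL_\om^nh-\mu_\om(h)|\le\min\{B(\om),B(\sg^n\om)\}\kappa^n\var h .
\end{equation}
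Together with \eqref{eq:dual}, this proves Theorem~\ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and (3)]
Only uniqueness and ergodicity remain. For $u\in L^1(\nu)$ put
\[
\Delta_n(u)=\int_\Om\nu_{\sg^n\om}\big(|\tL_\om^nu_\om-\nu_\om(u_\om)q_{\sg^n\om}|\big)\,dm .
\]
This is a seminorm, and $\Delta_n(u)\le2\norm u_{L^1(\nu)}$. If $u$ is the indicator of the product of a set in $\sF$ and an interval, then $\Delta_n(u)\to0$ by Theorem~\ref{thm:B} and bounded convergence. Such indicators span a dense subspace, so $\Delta_n(u)\to0$ for all $u\in L^1(\nu)$.

If $\tL_\om u_\om=u_{\sg\om}$ modulo $\nu$, then $\nu_\om(u_\om)$ is $\sg$-invariant and hence equals $\nu(u)$ a.e. So $\Delta_n(u)=\norm{u-\nu(u)q}_{L^1(\nu)}$ for every $n$, and $u=\nu(u)q$. If $E$ is a measurable set with $T^{-1}E=E$, this applies to $u=\ind_Eq$ and shows that $\ind_E$ is constant $\mu$-a.e. Thus $\mu$ is ergodic.
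\end{proof}

\section{Relative Equilibrium States}\label{sec:eq}

Fix an invariant random probability measure $\eta$, and let $p_\om$ be as in Section~\ref{sec:results}. Note that $\eta_\om$ may charge the countable set $I\setminus X_\om$.

\begin{lemma}\label{lem:p}
The function $p$ has a jointly measurable version, and the following hold for a.e.\ $\om$.
\begin{enumerate}[(i)]
\item We have $p_\om>0$ $\eta_\om$-a.e., and for every Borel function $u\ge0$,
\[
\int\frac u{p_\om}\,d\eta_\om\le\int\sum_{T_\om y=x}u(y)\,d\eta_{\sg\om}(x).
\]
\item The mass $\tau=\eta_\om(X_\om)$ does not depend on $\om$, and $X_\om=T_\om^{-1}X_{\sg\om}$ modulo $\eta_\om$.
\item We have $p_\om=1$ $\eta_\om$-a.e.\ on $I\setminus X_\om$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\in\cZ_\om$, let $\pi_Z$ be the density of $(T_\om)_*(\eta_\om|_Z)$ with respect to $\eta_{\sg\om}$. Then $p_\om=\pi_Z\circ T_\om$ on $Z$. By martingale convergence, $\pi_Z$ is the a.e.\ limit of the ratios of these two measures on dyadic intervals, which gives a jointly measurable version. Since $T_\om$ is injective on each $Z$, every Borel $h\ge0$ satisfies
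\[
\eta_\om(h)=\int\sum_{T_\om y=x}p_\om(y)h(y)\,d\eta_{\sg\om}(x).
\]
Taking $h=\ind_{\{p_\om=0\}}$ and then $h=\ind_{\{p_\om>0\}}u/p_\om$ proves (i).

From $X_\om\subset T_\om^{-1}X_{\sg\om}$ we get $\eta_\om(X_\om)\le\eta_{\sg\om}(X_{\sg\om})$. By invariance and ergodicity of $m$, both sides equal one constant a.e., which proves (ii).

The bounded measurable function $\alpha(\om,y)=\eta_\om(\{y\})$ satisfies $\alpha\le\alpha\circ T$, so $\alpha=\alpha\circ T$ $\eta$-a.e. At an atom $y$ of $\eta_\om$ we have $p_\om(y)=\eta_\om(\{y\})/\eta_{\sg\om}(\{T_\om y\})$, which therefore equals $1$. As $I\setminus X_\om$ is countable, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Lemma~\ref{lem:p}(i) with $u=e^{\phi_\om}$ gives $\eta_\om(e^{\cI_\om+\phi_\om})\le S_\om$. Hence $F(\om)=\eta_\om(\cI_\om+\phi_\om)$ is well defined, and $F(\om)\le\log S_\om$ by Jensen's inequality. So $\cF(\eta)=\int F\,dm$ is well defined too.

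On $X_\om$ put
\[
\hat g_\om=\frac{g_\om q_\om}{\lm_\om\,q_{\sg\om}\circ T_\om},\qquad\xi_\om=\frac{\hat g_\om}{p_\om}.
\]
The function $\hat g_\om$ is the weight of $\hL_\om$. So Lemma~\ref{lem:p}(i) gives, for bounded Borel $h\ge0$,
\begin{equation}\label{eq:xi}
\int_{X_\om}h\,\xi_\om\,d\eta_\om\le\int_{X_{\sg\om}}\hL_\om h\,d\eta_{\sg\om}.
\end{equation}
For $h=\ind$ the right side is $\tau$. Since $-\log\xi\ge1-\xi$, with equality only at $\xi=1$, we obtain
\[
H(\om):=-\int_{X_\om}\log\xi_\om\,d\eta_\om\ge0,
\]
and $H(\om)=0$ if and only if $\xi_\om=1$ $\eta_\om$-a.e.\ on $X_\om$.

Let $Q(\om)=\int_{X_\om}\log q_\om\,d\eta_\om$. By Proposition~\ref{prop:q}, $Q$ is finite and $Q(\sg^n\om)/n\to0$ a.e. On $X_\om$ we have
\[
\cI_\om+\phi_\om=\log\xi_\om+\log\lm_\om+\log q_{\sg\om}\circ T_\om-\log q_\om,
\]
while $\cI_\om=0$ a.e.\ off $X_\om$ by Lemma~\ref{lem:p}(iii). Integrating, summing along the orbit and using Lemma~\ref{lem:p}(ii), we get
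\[
\sum_{j<n}F(\sg^j\om)=\tau\log\lm_\om^{(n)}+Q(\sg^n\om)-Q(\om)-\sum_{j<n}H(\sg^j\om)+\int_{I\setminus X_\om}\phi_\om^{(n)}\,d\eta_\om .
\]
By (CP) and $\ell_\om^{(n)}\le\lm_\om^{(n)}$, the last term is at most $(1-\tau)(\log\lm_\om^{(n)}-2\gm n)$ for large $n$. It vanishes if $\tau=1$. Divide by $n$ and apply Birkhoff's theorem, which is allowed because $F^+$ is integrable and $H\ge0$. This yields
\begin{equation}\label{eq:vp}
\cF(\eta)\le\EP(\phi)-\int_\Om H\,dm-2\gm(1-\tau),\qquad\text{with equality if }\tau=1 .
\end{equation}
In particular $\cF(\eta)\le\EP(\phi)$.

For $\eta=\mu$ we have $\tau=1$, and \eqref{eq:dual} shows that $\mathbb E_{\mu_\om}(\ind_Z\mid T_\om^{-1}\sB)=(\hL_\om\ind_Z)\circ T_\om$. This equals $\hat g_\om$ on $Z\cap X_\om$. Thus $H=0$ and $\cF(\mu)=\EP(\phi)$.

Conversely, suppose that $\cF(\eta)=\EP(\phi)$. By \eqref{eq:vp}, $\tau=1$ and $\xi=1$ $\eta$-a.e. Iterating \eqref{eq:xi} and using \eqref{eq:mix}, we find that for every nonnegative $h\in\BV$,
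\[
\eta_\om(h)\le\eta_{\sg^n\om}(\hL_\om^nh)\longrightarrow\mu_\om(h).
\]
Taking $h=\ind_J$ and $h=\ind-\ind_J$ for intervals $J$ gives $\eta_\om=\mu_\om$.
\end{proof}

\begin{remark}\label{rem:d}
Remark 4.8 of \cite{AFGV} proposes to impose (M5) and (M6) for a single value $n=d$ only. The proof above adapts to this variant. The count in Lemma~\ref{lem:compare} now bounds $\var e^{\phi_\om^{(d)}}$. Setting the weight to zero at the endpoints of the branches of $T_\om^d$ adds at most $2\prod_{j<d}S_{\sg^j\om}$ to the variation, so $\log^+\var g_\om^{(d)}\in L^1(m)$. Condition (SP2) of \cite{AFGV} keeps $V_\om$ finite.

Replace $K_\om$ by $1+2\var(g_\om^{(d)})/\ell_\om^{(d)}$, with products taken along $\sg^d$. Choose $N$ and $M$ to be multiples of $d$, let moves from bad fibers have length $d$, and put $\psi=2\gm d+\log K$ off $G$. The proof of Proposition~\ref{prop:main} then applies to $n\in d\NN$. Its bound on the supremum norm extends to all $n$, at the cost of a tempered product of fewer than $d$ factors $S/\ell$. Section~\ref{sec:conf} is unchanged.

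In Proposition~\ref{prop:q}, take the limit along multiples of $d$. The series \eqref{eq:series} bounds $\norm{q_\om}_\BV$ by a tempered function. The family $u_{\sg\om}=\tL_\om q_\om-q_{\sg\om}$ has mean zero and satisfies $\tL_\om^du_\om=u_{\sg^d\om}$, so it vanishes by \eqref{eq:gap} and Poincar\'e recurrence. All four theorems follow as before, with the supremum norm on the left in Theorem~\ref{thm:B}, which is how that estimate is stated in \cite{AFGV}.
\end{remark}

\section{An Example}\label{sec:ex}

For random $\beta$-transformations, \cite[Section 13.1]{AFGV} assumes that certain covering times are integrable. Our hypotheses can be checked without estimating these times.

\begin{proposition}
Let $T_\om x=\beta_\om x\bmod1$ on $[0,1]$, where $\beta:\Om\to[1,\infty)$ is measurable, and let $\phi$ be a measurable potential. Suppose that $\log\beta_\om$, $\norm{\phi_\om}_\infty$ and $\log^+\var\phi_\om$ are integrable, and that
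\[
\int_\Om(\sup\phi_\om-\inf\phi_\om)\,dm<\int_\Om\log\lfloor\beta_\om\rfloor\,dm .
\]
Then Theorems~\ref{thm:A}--\ref{thm:D} hold.
\end{proposition}
\begin{proof}
There are at most $\beta_\om+1$ branches, and each point of $(0,1)$ has at least $\lfloor\beta_\om\rfloor$ preimages outside $D_\om$. Hence
\[
\lfloor\beta_\om\rfloor e^{\inf\phi_\om}\le\ell_\om\le S_\om\le(\beta_\om+1)e^{\sup\phi_\om},\qquad
\var e^{\phi_\om}\le e^{\sup\phi_\om}\var\phi_\om .
\]
This gives (I), and with Birkhoff's theorem it gives (CP).

The hypothesis also forces $\prod_{j<n}\beta_{\sg^j\om}\to\infty$ a.e. So the images of an open interval $J$ grow until one of them contains a branch endpoint, and the next image contains an interval $(0,a)$. The first branches then stretch $(0,a)$ over $(0,1)$ in finite time. Thus for some $n$, each point of $(0,1)$ has a preimage under $T_\om^n$ in $J$ whose orbit avoids the branch endpoints before time $n$. Its weight is at least $\exp\sum_{j<n}\inf\phi_{\sg^j\om}$, which proves (RC).
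\end{proof}

\end{document}
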